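\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The two dimensional Euler equations on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard-Varet and Lacave constructed global weak solutions of the two dimensional Euler equations outside finitely many compact connected obstacles, for initial velocities that vanish at infinity and have vorticity in $L^1\cap L^p$, $p>1$. We prove that existence holds in every open subset of the plane, with no condition on the velocity at infinity, and with estimates independent of the domain. For data of finite energy, we obtain solutions that conserve the energy, for every $p>1$. We also treat the endpoint $p=1$ and vortex sheets of distinguished sign, in particular outside an arbitrary compact set.
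\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\Pi$ of an ideal incompressible fluid filling an open set $\Omega\subset\R^2$ solve the Euler equations
\begin{equation}\label{Euler}
\pa_tu+u\cdot\na u=-\na\Pi,\qquad \dv u=0,\qquad u\cdot\nu|_{\pa\Omega}=0,\qquad u|_{t=0}=u^0,
\end{equation}
where $\nu$ is the normal to the boundary, when there is one. The vorticity $\omega=\curl u=\pa_1u_2-\pa_2u_1$ is carried by the flow:
\begin{equation}\label{transport}
\pa_t\omega+u\cdot\na\omega=0 .
\end{equation}

\medskip
In the plane and in smooth domains, \eqref{transport} is the basis of a global existence theory. Classical solutions are due to Wolibner \cite{Wo}, and to Kikuchi \cite{Ki} in exterior domains. Yudovich \cite{Yu} dealt with bounded vorticity, DiPerna and Majda \cite{DM} with vorticity in $L^1\cap L^p$, and Delort \cite{De} with measures of distinguished sign; see also \cite{VW} for $p=1$, and \cite{Sc}. Delort's theorem was extended to the exterior of finitely many smooth obstacles in \cite{ILLS}. For bounded vorticity, velocities that do not decay are treated in \cite{AKLL,BMP,CK}, under growth conditions. Solutions with $L^p$ vorticity that conserve the energy are known on the torus \cite{CLLS} and in the plane \cite{CCS}.

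\medskip
For irregular domains, existence was proved by Taylor \cite{Ta} in bounded convex sets and by Lacave \cite{La} outside a smooth arc. The most general results we know are those of G\'erard-Varet and Lacave. Call an obstacle a compact connected set with more than one point. Their theorems cover vorticities in $L^1\cap L^p$, $p>1$, in two situations:
\begin{itemize}
\item a bounded simply connected open set from which finitely many disjoint obstacles are removed \cite{GL1} (an extension to Delort's data is sketched in \cite[Section 5.3]{GL1});
\item the exterior of finitely many disjoint obstacles, for a velocity that tends to zero at infinity \cite[Theorem 1.1]{GL2}.
\end{itemize}
Later work on rough domains has mostly concerned uniqueness, see for instance \cite{AN,HZ}. Two recent preprints use convex integration to solve \eqref{Euler} for rougher data: vortex sheets of arbitrary sign in the plane \cite{Li}, and arbitrary $L^2$ velocities on the torus, with an energy inequality \cite{DW}. Neither allows a boundary.

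\medskip
The geometric hypotheses of \cite{GL2} enter its proof at several places. The velocity is decomposed with one harmonic field per obstacle. The estimates use a Riemann map and a Poincar\'e inequality based on positive capacity. The boundary condition is recovered by $\gamma$-convergence, which uses a bound on the number of obstacles. This leaves out the flow past infinitely many bodies, the complement of a Cantor set, and domains with unbounded boundary, such as rough channels.

\medskip
{\it We show here that the existence theorem of \cite{GL2} needs no hypothesis on the open set and no hypothesis on the velocity at infinity. Outside any compact set, we also extend it to $p=1$ and to vortex sheets.}

\bigskip
We turn to precise statements. From now on, $\Omega$ is any nonempty open subset of $\R^2$. Functions on $\Omega$ are extended by zero. The vorticities $\omega^0=\curl u^0$ and $\omega=\curl u$ are computed in $\mathcal D'(\Omega)$, before this extension. We write $L^2_\loc(\overline\Omega)$ for the fields that are square integrable on bounded subsets of $\Omega$. Such a field $v$ is called \emph{tangent in $\Omega$} if
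\begin{equation}\label{tangent}
\int_\Omega v\cdot\na h=0\quad\text{for all }h\in H^1_\loc(\Omega)\text{ with }\na h\in L^2(\Omega)\text{ and }h=0\text{ for large }|x|.
\end{equation}
This is the form given in \cite{GL2} to the incompressibility and boundary conditions. A tangent field $u^0$ is divergence free in $\R^2$, so that $u^0=\na^\perp\psi^0$ for a stream function $\psi^0\in H^1_\loc(\R^2)$.

A \emph{global weak solution} is a weakly continuous map $u:\R_+\to L^2_\loc(\overline\Omega)$ such that $u(0)=u^0$, $u(t)$ is tangent for every $t$, and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\big(u\cdot\pa_t\varphi+(u\otimes u):\na\varphi\big)=-\int_\Omega u^0\cdot\varphi(0,\cdot)
\end{equation}
for all divergence free $\varphi\in C^\infty_c([0,\infty)\times\Omega)$. It is in particular a solution in the sense of \cite{GL2}. The main result is the following.

\begin{theorem}\label{thm1}
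Let $\Omega\subset\R^2$ be open, let $p\in(1,\infty]$, and let $u^0\in L^2_\loc(\overline\Omega)$ be tangent, with $\omega^0\in L^1\cap L^p(\Omega)$. Then there is a global weak solution $u\in C(\R_+;L^2_\loc(\overline\Omega))$ such that, for all $t\ge0$,
\begin{gather}
\|\omega(t)\|_{L^q(\Omega)}\le\|\omega^0\|_{L^q(\Omega)}\qquad(1\le q\le p),\label{Lq}\\
\|u(t)-u^0\|_{L^2(B(x,R))}\le C_p\sqrt{\ln(2+R)}\,\|\omega^0\|_{L^1\cap L^p}\qquad(x\in\R^2,\ R>0).\label{farfield}
\end{gather}
The constant $C_p$ depends only on $p$.
\end{theorem}

The field $u^0$ may grow arbitrarily fast. Estimate \eqref{farfield} says that the solution keeps the far field of $u^0$. In the plane, for example, it rules out adding a time dependent potential flow to $u$.

Under a condition on the size of $u^0$, the hypothesis $\omega^0\in L^1$ can be dropped, and $u-u^0$ has finite energy.

\begin{theorem}\label{thm2}
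Let $\Omega\subset\R^2$ be open, let $p\in(1,\infty)$, and define $r\in(2,\infty]$ by $\frac1r=\max(0,\frac12-\frac1p)$. Let $u^0\in L^2(\Omega)+L^r(\Omega)$ be tangent, with $\omega^0\in L^p(\Omega)$. Then there is a global weak solution with
\[
u-u^0\in C(\R_+;L^2(\Omega)),\qquad \|\omega(t)\|_{L^p(\Omega)}\le\|\omega^0\|_{L^p(\Omega)} .
\]
If $u^0\in L^2(\Omega)$, then $\|u(t)\|_{L^2}=\|u^0\|_{L^2}$ for all $t\geq 0$.
\end{theorem}

The data of \cite{GL2} satisfy the hypotheses of Theorem \ref{thm1}, and those of Theorem \ref{thm2} with exponent $\min(p,2)$. The construction is the same for both theorems, so one solution then has all the stated properties. These solutions also conserve circulations and solve \eqref{transport} in the renormalized sense (Proposition \ref{prop:kelvin}).

The last theorem concerns the endpoint $p=1$.

\begin{theorem}\label{thm3}
Let $\Omega\subset\R^2$ be open and let $u^0\in L^2_\loc(\overline\Omega)$ be tangent. Assume that $\omega^0$ is a locally finite measure on $\Omega$ whose negative part $\omega^0_-$ belongs to $L^1(\Omega)+L^\infty(\Omega)$, and that one of the following holds:
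\begin{itemize}
\item[(a)] $u^0\in L^2(\Omega)$;
\item[(b)] $\R^2\setminus\Omega$ is compact, $u^0\in L^2(\Omega)+L^\infty(\Omega)$, and $|\omega^0|(\Omega)<\infty$;
\item[(c)] $\psi^0$ is bounded outside some disk, and $|\omega^0|(\Omega)<\infty$.
\end{itemize}
Then there is a global weak solution such that $u-u^0$ is weakly continuous with values in $L^2(\Omega)$. For all $t$, $\omega(t)$ is a locally finite measure, $\omega(t)_-\in L^1+L^\infty$, and $|\omega(t)|(\Omega)\le|\omega^0|(\Omega)$. If $\omega^0\in L^1(\Omega)$, then $\omega(t)\in L^1(\Omega)$. In case {\rm(a)}, $\|u(t)\|_{L^2}\le\|u^0\|_{L^2}$.
\end{theorem}

Case (b) contains the statement of \cite[Theorem 1.1]{GL2} with $p=1$. Case (c) covers any open subset of a strip, with a velocity that is bounded near infinity and has any flux. In case (a), the vorticity may have infinite mass near the boundary.

\begin{remark}
We claim neither uniqueness nor equality in \eqref{Lq}. For finite $p$, nonuniqueness in the plane is announced in \cite{HQSZ}. Our theorems do not contain the results on non-decaying vorticity of \cite{AKLL,CK}, nor the result on sign-changing sheets of \cite{Li}.
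\end{remark}

A few words on the proofs. We never reconstruct $u$ from its vorticity and circulations. We only express $u(t)-u^0$ in terms of $\omega(t)-\omega^0$, as in Serfati's approach to non-decaying flows (see \cite{AKLL}). This can be done in any open set by an orthogonal projection, and we prove two estimates for the resulting operator that do not involve the domain. The first one (Lemma \ref{lem:BS}) combines the Courant--Lebesgue choice of a good circle with a truncation in the manner of Stampacchia. The second one (Lemma \ref{lem:disp}) controls $\omega(t)-\omega^0$ in $\dot H^{-1}$ by the displacement of the particles. The boundary is never smoothed. Instead, we erase the part of it that lies outside a large disk, which lets the fluid that leaves the disk return to it.

\medskip
Section \ref{sec2} constructs the approximate domains, data and solutions. Section \ref{sec3} contains the uniform estimates. We pass to the limit in Section \ref{sec4}.

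\section{Approximation of the geometry and of the data}\label{sec2}

We write $a^\perp=(-a_2,a_1)$, $\na^\perp=(-\pa_2,\pa_1)$, $B_R=B(0,R)$, and $\|\cdot\|_q$ for the norm of $L^q(\R^2)$. We fix $\chi\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$, and set $\chi_R=\chi(\cdot/R)$. We also fix a radial mollifier $\eta\in C^\infty_c(B_1)$, with $\eta\ge0$ and $\int\eta=1$. The \emph{logarithmic cutoff} between radii $a<b$ is
\[
\ell(x)=\min\Big(1,\frac{\ln_+(b/|x|)}{\ln(b/a)}\Big),\qquad \|\na\ell\|_2^2=\frac{2\pi}{\ln(b/a)} .
\]

\subsection{Solenoidal fields}
For an open set $D\subset\R^2$, let
\[
\cS(D)=\{\phi\in C^\infty_c(\R^2):\ \supp\na\phi\subset D\}.
\]
The fields $\na^\perp\phi$, $\phi\in\cS(D)$, are exactly the divergence free fields of $C_c^\infty(D)$. Let $H(D)$ be their closure in $L^2(\R^2)$, and let $P_D$ be the orthogonal projection onto $H(D)$. The Helmholtz--Weyl theorem (\cite[Theorem III.1.1]{Ga}, applied in each component) states that $v\in L^2(D)$ belongs to $H(D)$ if and only if $\int_Dv\cdot\na h=0$ for all $h\in H^1_\loc(D)$ with $\na h\in L^2(D)$. It requires no regularity of $D$.

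\begin{lemma}\label{lem:H}
A field $v\in L^2(D)$ belongs to $H(D)$ if and only if it is tangent in $D$.
\end{lemma}

\begin{proof}
Elements of $H(D)$ are clearly tangent. Conversely, let $v$ be tangent, and let $h\in H^1_\loc(D)$ with $\na h\in L^2(D)$. To show that $\int v\cdot\na h=0$, we may truncate $h$ and assume it is bounded. If $\ell_k$ is the logarithmic cutoff between $k$ and $k^2$, then $\int v\cdot\na(\ell_kh)=0$ and $\na(\ell_kh)\to\na h$ in $L^2(D)$.
\end{proof}

Let $\dot H^{-1}$ be the space of distributions $f$ on $\R^2$ for which
\[
\|f\|_{-1}=\sup\{\langle f,\phi\rangle:\ \phi\in C_c^\infty(\R^2),\ \|\na\phi\|_2\le1\}
\]
is finite. For $f\in\dot H^{-1}$, the Riesz theorem gives a unique $K_Df\in H(D)$ such that
\begin{equation}\label{defK}
\int K_Df\cdot\na^\perp\phi=-\langle f,\phi\rangle\qquad\text{for all }\phi\in\cS(D).
\end{equation}
This is the Biot--Savart law with zero circulations. It follows at once from \eqref{defK} that
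\begin{equation}\label{propK}
\|K_Df\|_2\le\|f\|_{-1},\quad \curl K_Df=f\text{ in }D,\quad K_D=P_DK_{\R^2},\quad K_D\dv m=P_Dm^\perp\ \ (m\in L^2).
\end{equation}
If in addition $f\in L^1$ and $\int f=0$, then \eqref{defK} holds for all $\phi\in\cS(D)+\R$. The class $\cS(D)+\R$ is stable under $\phi\mapsto\beta(\phi)$ for smooth $\beta:\R\to\R$.

\subsection{Domains and initial data}
Let $u^0=\na^\perp\psi^0$ be as in one of the three theorems. Let $c_n$ be the mean of $\psi^0$ over $B_{3n}$, and set
\begin{gather*}
D_n=\Omega\cup\{|x|>n\},\qquad O_n=\{x\in B_{4n}:\ \dist(x,\R^2\setminus\Omega)>1/n\},\\
\Psi_n=\chi_n(\psi^0-c_n),\qquad \zeta_n=2\na\chi_n\cdot\na\psi^0+(\psi^0-c_n)\Delta\chi_n .
\end{gather*}
Thus $\Delta\Psi_n=\chi_n\omega^0+\zeta_n$ in $\Omega$. Choose $\lambda_n\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline{O_n}$. Then take $\eta_n=\varepsilon_n^{-2}\eta(\cdot/\varepsilon_n)$, with $\varepsilon_n\le1/n$ so small that
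\[
\lambda_n=1\text{ on }O_n+B_{\varepsilon_n},\qquad \supp\lambda_n+\overline{B_{\varepsilon_n}}\subset\Omega,\qquad \|\lambda_n(\eta_n*\Psi_n-\Psi_n)\|_{H^1}\le1/n .
\]
The approximate data are
\[
\psi^0_n=\Psi_n+\lambda_n(\eta_n*\Psi_n-\Psi_n),\qquad u_n^0=\na^\perp\psi_n^0,\qquad \theta_n^0=\eta_n*(\lambda_n\chi_n\omega^0)\in C_c^\infty(\Omega).
\]
By construction,
\begin{equation}\label{data}
\|u_n^0-u^0\|_{L^2(B_{2n})}\le1/n,\qquad \curl u_n^0=\theta_n^0+\eta_n*\zeta_n\text{ in }O_n,\qquad \eta_n*\zeta_n=0\text{ in }B_n .
\end{equation}
Moreover $\|\theta_n^0\|_1\le|\omega^0|(\Omega)$. If $\omega^0\in L^q$, then $\|\theta_n^0\|_q\le\|\omega^0\|_q$, and $\theta_n^0\to\omega^0$ in $L^q$ when $q<\infty$.

\begin{lemma}\label{lem:data}
The field $u_n^0$ belongs to $H(D_n)$. If $u^0\in L^2+L^r$ with $2\le r\le\infty$, then $\na^\perp\Psi_n$ and $u_n^0$ are bounded in $L^2+L^r$, and $\zeta_n$ is bounded in $L^2$. If $u^0\in L^2$, then $u_n^0\to u^0$ in $L^2$.
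\end{lemma}

\begin{proof}
The function $\psi^0_n-\Psi_n\in H^1$ has compact support in $\Omega$. For the first claim, it is therefore enough to show that $\na^\perp\Psi_n\in H(D_n)$. This field equals $u^0$ on $B_{2n}$, so it vanishes outside $D_n$. Let $h$ be a test function for \eqref{tangent} in $D_n$, and let $\tau\in C_c^\infty(B_{2n})$ equal $1$ near $\overline{B_n}$. Since $\supp\na\tau$ is a compact subset of $D_n$, the restriction of $\tau h$ to $\Omega$ is a test function for \eqref{tangent} in $\Omega$. Hence
\[
\int_{D_n}\na^\perp\Psi_n\cdot\na(\tau h)=\int_\Omega u^0\cdot\na(\tau h)=0 .
\]
The function $(1-\tau)h$ belongs to $H^1(\R^2)$, so its gradient is also orthogonal to $\na^\perp\Psi_n$. Lemma \ref{lem:H} gives the claim.

Let $J_n(x)=\mathbf 1_{B_{6n}}(x)/(n|x|)=n^{-2}J_1(x/n)$. The pointwise Poincar\'e inequality \cite[Lemma 7.16]{GT} gives $|\psi^0-c_n|\le Cn\,J_n*|u^0|$ in $B_{3n}$. Therefore
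\[
|\na^\perp\Psi_n-\chi_nu^0|\le CJ_n*|u^0|,\qquad |\zeta_n|\le\frac Cn\big(|u^0|+J_n*|u^0|\big)\mathbf 1_{B_{3n}} .
\]
As $\|J_n\|_1$ is independent of $n$, the bounds follow. Finally, $\widehat{J_n}(\xi)=\widehat{J_1}(n\xi)$ is bounded and tends to $0$ for $\xi\neq0$. So $J_n*|u^0|\to0$ in $L^2$ when $u^0\in L^2$.
\end{proof}

\subsection{Approximate solutions}
We have no control on $\curl u_n^0-\theta_n^0$ outside $O_n$. We shall therefore transport $\theta^0_n$ only, and keep the rest of the vorticity fixed in time. The construction needs a compactness lemma, which will later give the conservation of energy as well.

\begin{lemma}\label{lem:compact}
Let $g\in L^1\cap L^2(\R^2)$. Let $g_n\ge0$ be bounded in $L^1\cap L^2(\R^2)$, and assume that $g_n-g=\dv m_n$ with $m_n$ bounded in $L^1(\R^2)$. Then the sequence $g_n-g$ is relatively compact in $\dot H^{-1}$.
\end{lemma}

\begin{proof}
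Let $f_n=g_n-g$. We have $|\widehat{f_n}(\xi)|\le C|\xi|$, and in particular $\int f_n=0$. Hence
\[
\int g_n(1-\chi_R)=\int g(1-\chi_R)+\int m_n\cdot\na\chi_R ,
\]
which tends to $0$ as $R\to\infty$, uniformly in $n$. So $(f_n)$ is bounded and tight in $L^1$, and $(\widehat{f_n})$ is bounded and equicontinuous. Extract a subsequence along which $\widehat{f_n}$ converges locally uniformly. Up to a constant factor, $\|f_n-f_k\|_{-1}^2=\int|\widehat{f_n}-\widehat{f_k}|^2|\xi|^{-2}d\xi$. The region $|\xi|<\delta$ contributes at most $C\delta^2$. So does the region $|\xi|>1/\delta$, by the $L^2$ bound. The subsequence is thus a Cauchy sequence in $\dot H^{-1}$.
\end{proof}

The next proof is a variant of the semi-Galerkin method for inhomogeneous fluids \cite{AKM}.

\begin{proposition}\label{prop:approx}
Let $D$ be open, $w\in H(D)$ and $\theta^0\in C_c^\infty(D)$. There exist a Lipschitz map $u:\R_+\to H(D)$ and linear operators $S(t)$ on $L^1\cap L^\infty(\R^2)$ with the following properties, where $g$ is any element of $L^1\cap L^\infty(\R^2)$.
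\begin{itemize}
\item[(i)] The field $u$ is the limit in $C([0,T];L^2)$, for all $T$, of divergence free fields $u^N\in C(\R_+;C_c^\infty(D))$ whose flows $X^N_t$ satisfy $g\circ(X_t^N)^{-1}\rightharpoonup S(t)g$ in $L^2$ for all $t$.
\item[(ii)] $S(t)$ preserves positivity and increases no $L^q$ norm. If $g$ vanishes outside $D$, so does $S(t)g$. The map $t\mapsto S(t)g$ is weakly continuous in $L^2$, and
\begin{equation}\label{cont}
S(t)g-g=-\dv\int_0^t(S(s)g)\,u(s)\,ds\quad\text{in }\mathcal D'(\R^2).
\end{equation}
In particular $\int S(t)g=\int g$.
\item[(iii)] With $\theta(t)=S(t)\theta^0$,
\begin{equation}\label{approxeq}
u(t)=w+K_D[\theta(t)-\theta^0],\qquad \pa_tu=-P_D(\theta u^\perp),\qquad \|u(t)\|_2=\|w\|_2 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\phi_j\in\cS(D)$ such that the fields $e_j=\na^\perp\phi_j$ form an orthonormal basis of $H(D)$. Let $P^N$ be the projection onto the span of $e_1,\dots,e_N$. In the Banach space of bounded continuous maps $Y:\R^2\to\R^2$, consider the equation
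\[
\dot Y=\sum_{j\le N}a_j[Y]\,e_j\circ(\id+Y),\qquad a_j[Y]=\int w\cdot e_j-\int\theta^0\,\big(\phi_j\circ(\id+Y)-\phi_j\big),
\]
with $Y(0)=0$. The right-hand side is bounded and Lipschitz in $Y$, so there is a global solution. The map $X^N_t=\id+Y(t)$ is the flow of $u^N(t)=\sum_{j\le N}a_j[Y(t)]e_j$. It is thus an area preserving diffeomorphism which fixes every point outside $D$.

The operators $S^N(t)g=g\circ(X_t^N)^{-1}$ satisfy (ii), with $u^N$ in place of $u$. Setting $\theta^N=S^N\theta^0$, we read from the definition of $a_j$, and from \eqref{propK} and \eqref{cont}, that
\begin{equation}\label{galerkin}
u^N(t)=P^N\big(w+K_D[\theta^N(t)-\theta^0]\big),\qquad \pa_tu^N=-P^N\big(\theta^N(u^N)^\perp\big).
\end{equation}
Hence $\|u^N(t)\|_2=\|P^Nw\|_2$ and $\|\pa_tu^N\|_2\le\|\theta^0\|_\infty\|w\|_2$.

For $g,\phi\in C_c^\infty(\R^2)$, the functions $t\mapsto\int\phi\,S^N(t)g$ are uniformly Lipschitz. The $S^N(t)$ are isometries of $L^2$. By a diagonal argument, a subsequence converges in the weak operator topology of $L^2$, locally uniformly in $t$, to operators $S(t)$. Lemma \ref{lem:compact}, applied to the positive and negative parts of $\theta^0$, shows that $\theta^N(t)-\theta^0\to\theta(t)-\theta^0$ in $\dot H^{-1}$. By \eqref{galerkin}, $u^N(t)$ converges in $L^2$ to $u(t):=w+K_D[\theta(t)-\theta^0]$. The convergence is locally uniform in $t$, by the bound on $\pa_tu^N$. All the stated properties now pass to the limit. The integral of $S(t)g$ is conserved because the flux in \eqref{cont} is in $L^1$.
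\end{proof}

We apply the proposition to $(D_n,u_n^0,\theta_n^0)$ and call the result $(u_n,S_n,\theta_n)$. We set
\[
v_n(t)=u_n(t)-u_n^0=K_{D_n}[\theta_n(t)-\theta_n^0].
\]
By \eqref{propK} and \eqref{data},
\begin{equation}\label{curlun}
\curl u_n(t)=\theta_n(t)+\eta_n*\zeta_n\ \text{ in }O_n,\qquad\text{hence}\quad\curl u_n(t)=\theta_n(t)\ \text{ in }O_n\cap B_n .
\end{equation}
A divergence free field $w\in L^2_\loc(O)$ with $\curl w\in L^2_\loc(O)$ belongs to $H^1_\loc(O)$, and satisfies $w\cdot\na w=(\curl w)w^\perp+\frac12\na|w|^2$. Thus
\begin{equation}\label{lamb}
\int(\curl w)\,w^\perp\cdot\varphi=-\int(w\otimes w):\na\varphi\qquad\text{for divergence free }\varphi\in C_c^\infty(O).
\end{equation}
Every compact subset of $\Omega$ lies in $O_n\cap B_n$ for large $n$. So \eqref{approxeq}, \eqref{curlun} and \eqref{lamb} give, for each $\varphi$ as in \eqref{weak} and all large $n$,
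\begin{equation}\label{weakn}
\int_0^\infty\!\!\int_\Omega\big(u_n\cdot\pa_t\varphi+(u_n\otimes u_n):\na\varphi\big)=-\int_\Omega u_n^0\cdot\varphi(0,\cdot).
\end{equation}

\section{Uniform estimates}\label{sec3}

\subsection{A Biot--Savart estimate independent of the domain}\label{sec31}
For a disk $B$, let $H^{-1}(B)$ be the dual of $H^1_0(B)$, the latter being normed by $\|\na\phi\|_2$.

\begin{lemma}\label{lem:BS}
Let $D\subset\R^2$ be open, and let $f\in L^1(\R^2)\cap\dot H^{-1}$ with $\int f=0$. For any concentric disks $B\subset B'$ of radii $R<R'$,
\begin{equation}\label{BS}
\|K_Df\|_{L^2(B)}\le\frac{\|f\|_1}{\sqrt{\ln(R'/R)}}+\|f\|_{H^{-1}(B')} .
\end{equation}
\end{lemma}

\begin{proof}
We center the disks at $0$ and set $m=(\ln(R'/R))^{-1/2}$. Let $F$ be a vector field vanishing outside $B$, with $\|F\|_2\le1$. Choose $\phi_k\in\cS(D)$ with $\|\na\phi_k\|_2\le1$ and $\na^\perp\phi_k\to P_DF$ in $L^2$.

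Since $\int_R^{R'}m^2\,d\rho/\rho=1$, there is $\rho_k\in(R,R')$ such that $\rho_k\int_{|x|=\rho_k}|\na\phi_k|^2\le m^2$. By Cauchy--Schwarz, $\int_{|x|=\rho_k}|\na\phi_k|\le\sqrt{2\pi}\,m$. The oscillation of $\phi_k$ on this circle is at most half of that. Subtracting a constant from $\phi_k$, we obtain $\psi_k\in\cS(D)+\R$ with
\[
|\psi_k|\le\tfrac14\sqrt{2\pi}\,m<\tfrac23m\qquad\text{on }\{|x|=\rho_k\}.
\]
Take $\beta\in C^\infty(\R)$ with $|\beta|\le m$, $0\le\beta'\le1$, and $\beta(s)=s$ for $|s|\le\frac23m$. Let $\gamma(s)=s-\beta(s)$, and write
\[
\psi_k=\beta(\psi_k)+a_k+b_k,\qquad a_k=\gamma(\psi_k)\mathbf 1_{\{|x|<\rho_k\}},\quad b_k=\gamma(\psi_k)\mathbf 1_{\{|x|>\rho_k\}} .
\]
The function $\gamma(\psi_k)$ vanishes near the circle. So the three terms are smooth, and their gradients are supported in $\supp\na\phi_k$. They all belong to $\cS(D)+\R$, whether or not the circle meets the complement of $D$. Moreover $a_k\in C_c^\infty(B')$ and $\|\na a_k\|_2\le1$.

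Since $\na^\perp b_k\in H(D)$ vanishes in $B$, we have $\int\na^\perp b_k\cdot P_DF=\int\na^\perp b_k\cdot F=0$. Using $(\gamma')^2\le\gamma'$, we get
\[
\|\na b_k\|_2^2\le\int\na^\perp b_k\cdot\na^\perp\phi_k=\int\na^\perp b_k\cdot(\na^\perp\phi_k-P_DF).
\]
Hence $\|\na b_k\|_2\to0$. By \eqref{defK},
\[
\int K_Df\cdot F=\lim_k\int K_Df\cdot\na^\perp\psi_k=-\lim_k\int f\,\big(\beta(\psi_k)+a_k\big)\le m\|f\|_1+\|f\|_{H^{-1}(B')} .
\]
Taking the supremum over $F$ gives \eqref{BS}.
\end{proof}

The Green function of $-\Delta$ in $B'$ lies between $0$ and $\frac1{2\pi}\ln\frac{2R'}{|x-y|}$, and $\ln_+(1/|x|)\in L^{p'}$ for $p>1$. Hence $\|f\|_{H^{-1}(B')}^2\le C_p\ln(2+R')\|f\|^2_{L^1\cap L^p}$. With $R'=2R$, \eqref{BS} gives
\begin{equation}\label{BS2}
\|K_Df\|_{L^2(B(x,R))}\le C_p\sqrt{\ln(2+R)}\,\|f\|_{L^1\cap L^p} .
\end{equation}

\begin{remark}
Every $\omega^0\in L^1\cap L^p(\Omega)$ is the vorticity of a tangent field. To see this, we may assume $p<\infty$. By \eqref{BS2}, $K_\Omega$ extends from the mean zero functions of $C^\infty_c(\R^2)$ to those of $L^1\cap L^p(\R^2)$, with values in the tangent fields. It then suffices to take a weak cluster point in $L^2_\loc(\overline\Omega)$ of $K_\Omega[\omega^0-(\int\omega^0)\,\eta(\cdot-y)]$ as $|y|\to\infty$.
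\end{remark}

Assume now the hypotheses of Theorem \ref{thm1}. From \eqref{BS2},
\begin{equation}\label{est1}
\|v_n(t)\|_{L^2(B(x,R))}\le 2C_p\sqrt{\ln(2+R)}\,\|\omega^0\|_{L^1\cap L^p}.
\end{equation}
In particular, $u_n$ is bounded in $L^\infty(\R_+;L^2(B_R))$ for each $R$.

We claim that the $u_n$ are also equicontinuous with values in $L^2(B_R)$. For this we may assume $p<\infty$. Given $g\in C_c^\infty(\R^2)$, write $\theta_n=S_n(\theta_n^0-g)+S_ng$. We apply \eqref{BS} to $\theta_n(t)-\theta_n(s)$. In the $H^{-1}$ term, we use the embedding $L^p(B_{R'})\subset H^{-1}(B_{R'})$ for the first part, and \eqref{cont} for the second. This yields
\[
\|u_n(t)-u_n(s)\|_{L^2(B_R)}\le\frac{2\|\omega^0\|_1}{\sqrt{\ln(R'/R)}}+C_{R'}\|\theta_n^0-g\|_p+C_{R'}\|g\|_\infty|t-s|,
\]
with $C_{R'}$ independent of $n$, $g$, $s$ and $t$. Choose first $R'$ large, then $g$ close to $\omega^0$ in $L^p$. The right-hand side is then small for large $n$ and small $|t-s|$. As each $u_n$ is Lipschitz, the claim follows.

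\subsection{A displacement estimate}\label{sec32}
We shall use the elementary inequality
\begin{equation}\label{sums}
\|h\|_q\le\|h\|_{L^1+L^q}+\|h\|_{L^q+L^\infty}\qquad(1<q<\infty).
\end{equation}
To prove it, let $h=h_1+h_2=h_3+h_4$. Then $|h|\le|h_2|+|h_3|+\min(|h_1|,|h_4|)$, and the $L^q$ norm of the minimum is at most $\|h_1\|_1+\|h_4\|_\infty$.

\begin{lemma}\label{lem:disp}
Let $p$ and $r$ be as in Theorem \ref{thm2}, and $(u,S)$ as in Proposition \ref{prop:approx}. For all $g\in L^1\cap L^\infty(\R^2)$,
\begin{equation}\label{disp}
\|S(t)g-g\|_{-1}\le C_p\|g\|_p\Big(1+\int_0^t\|u(s)\|_{L^2+L^r}\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:approx} (i), it is enough to treat $S(t)g=g\circ X_t^{-1}$, where $X$ is the flow of a divergence free field $u\in C(\R_+;C_c^\infty)$. Let $A$ be the time integral in \eqref{disp}, and let $q=p'$. For $\phi\in C^\infty_c(\R^2)$, set
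\[
\delta\phi=\phi\circ X_t-\phi=\int_0^t(u(s)\cdot\na\phi)\circ X_s\,ds .
\]
Since $\int(S(t)g-g)\phi=\int g\,\delta\phi$, we must show that $\|\delta\phi\|_q\le C(1+A)$ when $\|\na\phi\|_2\le1$. Note that composition with $X_s$ preserves the norms of Lebesgue spaces and of their sums.

Split $\phi=\phi_1+\phi_2$ with $\phi_2=\eta*\phi$. Then $\|\phi_1\|_{H^1}+\|\na\phi_2\|_{L^2\cap L^\infty}\le C$. Hence $\|\delta\phi_1\|_2\le C$ and $\|\delta\phi_2\|_2\le CA$, so that
\begin{equation}\label{delta2}
\|\delta\phi\|_2\le C(1+A).
\end{equation}
This settles the case $q=2$.

If $q<2$, then $\frac1q=\frac12+\frac1r$, and H\"older's inequality gives $\|\delta\phi\|_{L^1+L^q}\le A$. The norm of $\delta\phi$ in $L^q+L^\infty$ is controlled by \eqref{delta2}, and \eqref{sums} concludes.

If $q>2$, then \eqref{delta2} controls the norm of $\delta\phi$ in $L^1+L^q$, and it remains to bound its norm in $L^q+L^\infty$. Sobolev's inequality gives $\|\delta\phi_1\|_q\le C$. Since $\na\phi_2$ is bounded in $L^{2q/(q-2)}$, Morrey's inequality gives $|\delta\phi_2|\le C|X_t-\id|^{2/q}$. Finally $\|X_t-\id\|_{L^2+L^\infty}\le A$, so $\|\delta\phi_2\|_{L^q+L^\infty}\le CA^{2/q}\le C(1+A)$.
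\end{proof}

Assume the hypotheses of Theorem \ref{thm2}. By \eqref{propK} and Lemmas \ref{lem:data} and \ref{lem:disp},
\[
\|v_n(t)\|_2\le C_p\|\omega^0\|_p\Big(1+Ct+\int_0^t\|v_n(s)\|_2\,ds\Big).
\]
Gronwall's lemma gives
\begin{equation}\label{est2}
\sup_n\,\sup_{t\le T}\|v_n(t)\|_2<\infty\qquad\text{for all }T .
\end{equation}
So $u_n$ is bounded in $L^\infty(0,T;L^2+L^r)$. For $g\in C_c^\infty(\R^2)$, we apply \eqref{disp} to $\theta_n^0-g$ and \eqref{cont} to $g$. For $s,t\le T$, we find
\[
\|v_n(t)-v_n(s)\|_2\le C_T\|\theta_n^0-g\|_p+C_T\|g\|_{L^2\cap L^\infty}|t-s| .
\]
As before, it follows that the $v_n$ are equicontinuous from $[0,T]$ to $L^2(\R^2)$.

\subsection{Energy estimates for measures}
We show that \eqref{est2} also holds under the hypotheses of Theorem \ref{thm3}.

\medskip\noindent
\emph{Case} (a). It is enough to note that $\|u_n(t)\|_2=\|u_n^0\|_2\to\|u^0\|_2$.

\medskip\noindent
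\emph{Case} (b). We estimate the energy relative to a smooth field, as is done in the plane in \cite{DM}. Let $R\ge1$ be such that $\R^2\setminus\Omega\subset B_R$, and let $n\ge2R$. Then $D_n=\Omega$. Set
\[
U_n=\na^\perp\big((1-\chi_R)(\eta*\Psi_n+c_n)\big).
\]
This is a divergence free field of $C_c^\infty(O_n)$. We claim that
\begin{equation}\label{Un}
\|U_n\|_{W^{1,\infty}}+\|\curl U_n\|_2+\|u_n^0-U_n\|_2\le C .
\end{equation}
We may replace $u_n^0$ by $\na^\perp\Psi_n$ in this claim. In $B_{3R}$, the fields $\na^\perp\Psi_n=u^0$ and $U_n=\na^\perp((1-\chi_R)\,\eta*\psi^0)$ do not depend on $n$. Outside $B_{3R}$,
\[
U_n=\eta*\na^\perp\Psi_n,\qquad \curl U_n=\eta*(\chi_n\omega^0+\zeta_n),\qquad \na^\perp\Psi_n-U_n=\kappa*(\chi_n\omega^0+\zeta_n).
\]
Here $\kappa=\na^\perp(E-\eta*E)$, with $E=\frac1{2\pi}\ln|x|$. The kernel $\kappa$ is integrable, and is supported in $\overline{B_1}$ by the mean value property. The first two bounds in \eqref{Un} follow from Lemma \ref{lem:data} and $|\omega^0|(\Omega)<\infty$. For the same reasons, $\na^\perp\Psi_n-U_n$ is bounded outside $B_{3R}$ both in $L^1+L^2$ and in $L^2+L^\infty$. By \eqref{sums} it is bounded in $L^2$, which proves \eqref{Un}.

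Let $w_n=u_n-U_n\in H(\Omega)$. In $O_n$ we have $\theta_n=\curl w_n+\curl U_n-\eta_n*\zeta_n$. By \eqref{approxeq} and \eqref{lamb},
\begin{align*}
\frac12\frac d{dt}\|w_n\|_2^2&=-\int\theta_nu_n^\perp\cdot w_n=\int\theta_nw_n^\perp\cdot U_n\\
&=-\int(w_n\otimes w_n):\na U_n+\int(\curl U_n-\eta_n*\zeta_n)\,w_n^\perp\cdot U_n\le C\big(\|w_n\|_2^2+\|w_n\|_2\big).
\end{align*}
Since $v_n(t)=w_n(t)-w_n(0)$, Gronwall's lemma gives \eqref{est2}.

\medskip\noindent
\emph{Case} (c). The means $c_n$ are bounded. So there are $M$ and $R$ such that $|\psi_n^0|\le M$ outside $B_R$ for all $n$. Take a bounded $\beta\in C^\infty(\R)$ with $0\le\beta'\le1$ and $\beta(s)=s$ for $|s|\le M$. Then
\[
u_n^0=\na^\perp\beta(\psi_n^0)+z_n,\qquad |z_n|\le|u_n^0|\mathbf 1_{B_R}.
\]
As $u_n^0\in H(D_n)$, there are $\psi_k\in\cS(D_n)+\R$ such that $\na\psi_k\to\na\psi_n^0$ in $L^2$ and $\psi_k\to\psi_n^0$ almost everywhere. Use $\beta(\psi_k)$ in \eqref{defK} and let $k\to\infty$. By dominated convergence,
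\[
\int v_n(t)\cdot\na^\perp\beta(\psi_n^0)=-\int(\theta_n(t)-\theta_n^0)\,\beta(\psi_n^0).
\]
The identity $\|u_n^0+v_n(t)\|_2=\|u_n^0\|_2$ now yields
\[
\frac12\|v_n(t)\|_2^2=-\int v_n(t)\cdot u_n^0\le2\|\beta\|_\infty|\omega^0|(\Omega)+\|u_n^0\|_{L^2(B_R)}\|v_n(t)\|_2 ,
\]
and \eqref{est2} follows.

\section{Compactness}\label{sec4}

We now prove the three theorems together.

\subsection{Tangency condition and initial data}
Fix $t$, and let $\bar u$ be a weak cluster point of $u_n(t)$ in $L^2_\loc(\R^2)$. Since $u_n(t)$ vanishes in $B_n\setminus\Omega$, the field $\bar u$ vanishes outside $\Omega$. Let $h$ be as in \eqref{tangent}, with $h=0$ for $|x|>R$. For $n>R$, its extension by zero is a test function for \eqref{tangent} in $D_n$. So $\int_\Omega u_n(t)\cdot\na h=0$, and in the limit $\bar u$ is tangent in $\Omega$.

We claim that, along a subsequence,
\begin{equation}\label{conv}
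u_n(t)\rightharpoonup u(t)\quad\text{in }L^2(B_R),\qquad\text{for all }t\ge0\text{ and }R>0 .
\end{equation}
For Theorems \ref{thm1} and \ref{thm2}, this follows from Ascoli's theorem and Subsections \ref{sec31} and \ref{sec32}. The bounds and the moduli of continuity found there pass to the limit, by weak lower semicontinuity. This gives \eqref{farfield} and the continuity statements of both theorems.

For Theorem \ref{thm3}, let $\varphi\in C_c^\infty(\Omega)$ be divergence free. For large $n$, $\frac d{dt}\int v_n\cdot\varphi=\int(u_n\otimes u_n):\na\varphi$, which is bounded on $[0,T]$ by \eqref{est2}. By a diagonal argument and density, there is a subsequence along which $\int v_n(t)\cdot\varphi$ converges locally uniformly in $t$ for every $\varphi\in H(\Omega)$. Every weak cluster point of $v_n(t)$ in $L^2(\R^2)$ is tangent in $\Omega$, so it lies in $H(\Omega)$ by Lemma \ref{lem:H}. It is therefore determined by these limits. This proves \eqref{conv} and the weak continuity of $u-u^0$ in $L^2$. In case (a), lower semicontinuity gives the energy inequality.

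In all cases $u(t)$ is tangent for every $t$, and $u(0)=u^0$ by \eqref{data}.

\subsection{The momentum equation}
In all three theorems $\omega_-^0\in L^1+L^\infty$, so that
\[
\epsilon(M):=\int_\Omega(\omega^0_--M)_+\longrightarrow0\qquad\text{as }M\to\infty .
\]
Since $(\theta_n^0)_-\le\eta_n*\omega^0_-$, Jensen's inequality gives $\int((\theta_n^0)_--M)_+\le\epsilon(M)$. By Proposition \ref{prop:approx} (ii),
\[
\theta_n(t)_-\le S_n(t)\big[(\theta_n^0)_-\big]\le M+S_n(t)\big[((\theta_n^0)_--M)_+\big].
\]
Therefore
\begin{equation}\label{UI}
\int(\theta_n(t)_--M)_+\le\epsilon(M),
\end{equation}
and the functions $\theta_n(t)_-$ are uniformly integrable on bounded sets.

The following lemma is a local form of Delort's theorem \cite{De}. For completeness we include a proof, which follows \cite{De,Sc}.

\begin{lemma}\label{lem:delort}
Let $O$ be a bounded open set, and let $w_n\rightharpoonup w$ in $L^2(O)$. Assume that $\dv w_n=0$, that $\omega_n=\curl w_n\in L^\infty(O)$ for each $n$, and that the $(\omega_n)_-$ are uniformly integrable. Then $\omega_n$ is bounded in $L^1_\loc(O)$, and
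\[
(w_{n,1}-iw_{n,2})^2\to(w_1-iw_2)^2\quad\text{in }\mathcal D'(O).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the logarithmic cutoff between $\delta$ and $\sqrt\delta$, centered at $x$. Since $|\omega_n|=\omega_n+2(\omega_n)_-$,
\begin{equation}\label{nonconc}
\int_{B(x,\delta)}|\omega_n|\le\|w_n\|_{L^2(O)}\|\na\ell\|_2+2\int_{B(x,\sqrt\delta)}(\omega_n)_-\longrightarrow0\qquad\text{as }\delta\to0,
\end{equation}
uniformly in $n$ and locally uniformly in $x\in O$. This gives the $L^1_\loc$ bound. So $\omega_n$ converges weakly-$*$ to the measure $\curl w$, which obeys the same bound on small disks.

Identify $\R^2$ with $\mathbb C$, and set $W_n=w_{n,1}-iw_{n,2}$ and $W=w_1-iw_2$. Then $\pa_{\bar z}W_n=\omega_n/2i$. Let $a\in C_c^\infty(O)$, and let $\lambda\in C_c^\infty(O)$ equal $1$ near $\supp a$. Set
\[
\mu_n=\lambda\omega_n,\qquad \mu=\lambda\curl w,\qquad V_n=\frac1{2\pi iz}*\mu_n,\qquad h_n=W_n-V_n .
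\]
Near $\supp a$, the functions $h_n$ are holomorphic. They converge in distributions, hence locally uniformly, to $W-\frac1{2\pi iz}*\mu$. So the last two terms of $W_n^2=V_n^2+2W_nh_n-h_n^2$ converge in distributions there. For the first term, Fubini's theorem gives
\[
\int aV_n^2=-\frac1{4\pi^2}\iint\frac{A(x)-A(y)}{x-y}\,\mu_n(x)\mu_n(y)\,dx\,dy,\qquad A(x)=\int_{\R^2}\frac{a(z)}{z-x}\,dz_1dz_2 .
\]
The function $A$ is smooth, so the kernel is locally bounded, and continuous off the diagonal. By \eqref{nonconc}, the contribution of $\{|x-y|<\delta\}$ tends to $0$ with $\delta$, uniformly in $n$. The double integral thus converges to the same expression with $\mu$ in place of $\mu_n$.

We have shown that $\int aW_n^2$ has a limit, given by a formula that involves only $w$, $a$ and $\lambda$. The hypothesis on $(\omega_n)_-$ was used only through the uniform smallness of the left-hand side of \eqref{nonconc}. The mollifications of $w$ share this property near $\supp\lambda$, and they converge strongly in $L^2_\loc(O)$. So the limit is $\int aW^2$.
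\end{proof}

For a divergence free field $\varphi$,
\[
(w\otimes w):\na\varphi=(w_1^2-w_2^2)\,\pa_1\varphi_1+w_1w_2\,(\pa_1\varphi_2+\pa_2\varphi_1).
\]
By \eqref{curlun}, \eqref{conv} and \eqref{UI}, the lemma applies to $u_n(t)$ in any open set $O\Subset\Omega$, for each $t$. Hence $\int(u_n\otimes u_n):\na\varphi\to\int(u\otimes u):\na\varphi$ for each $t$. These integrals are uniformly bounded on $[0,T]$. We can thus pass to the limit in \eqref{weakn} by dominated convergence, and $u$ is a global weak solution.

\subsection{Vorticity and energy}
By \eqref{curlun} and \eqref{conv}, $\theta_n(t)\to\omega(t)$ in $\mathcal D'(\Omega)$ for each $t$. In Theorems \ref{thm1} and \ref{thm2}, the vorticity bounds follow from $\|\theta_n(t)\|_q\le\|\omega^0\|_q$. This completes the proof of Theorem \ref{thm1}.

\medskip
In Theorem \ref{thm3}, Lemma \ref{lem:delort} shows that $\omega(t)$ is a locally finite measure, and its mass is at most $\liminf\|\theta_n(t)\|_1\le|\omega^0|(\Omega)$. By \eqref{UI} and the Dunford--Pettis theorem, $\theta_n(t)_-$ has a weak cluster point $\sigma$ in $L^1_\loc$. Then $\omega(t)\ge-\sigma$, and $\int(\sigma-M)_+\le\epsilon(M)$ by convexity. So $\omega(t)_-\in L^1+L^\infty$. If $\omega^0\in L^1$, the same argument applies to the positive parts, and the finite measure $\omega(t)$ is absolutely continuous. This completes the proof of Theorem \ref{thm3}.

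\medskip
It remains to prove the conservation of energy in Theorem \ref{thm2}. Let $u^0\in L^2$ and fix $t$. The fields $u_n$ are bounded in $L^\infty(\R_+;L^2)$. For $g\in C_c^\infty(\R^2)$, we apply \eqref{cont} and Lemma \ref{lem:compact} to $g_+$ and $g_-$. This shows that $S_n(t)g-g$ is relatively compact in $\dot H^{-1}$. By Lemma \ref{lem:disp},
\[
\limsup_n\big\|(\theta_n(t)-\theta_n^0)-(S_n(t)g-g)\big\|_{-1}\le C_t\|\omega^0-g\|_p ,
\]
which can be made arbitrarily small. So $\theta_n(t)-\theta_n^0$ is relatively compact in $\dot H^{-1}$ as well. The closed subspaces $H(D_n)$ decrease with $n$, so the projections $P_{D_n}$ converge strongly. It follows that
\[
v_n(t)=P_{D_n}K_{\R^2}[\theta_n(t)-\theta_n^0]
\]
is relatively compact in $L^2(\R^2)$. Since $u_n^0\to u^0$ in $L^2$, we get $u_n(t)\to u(t)$ strongly in $L^2(\R^2)$. Hence $\|u(t)\|_2=\lim\|u_n^0\|_2=\|u^0\|_2$, and Theorem \ref{thm2} is proved.

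\subsection{Circulations and renormalization}

\begin{proposition}\label{prop:kelvin}
The solutions constructed for Theorems \ref{thm1} and \ref{thm2} have the following properties.
\begin{itemize}
\item[(i)] For every $\phi\in\cS(\Omega)$, the quantity $-\int_\Omega\big(\phi\,\omega(t)+u(t)\cdot\na^\perp\phi\big)$ is independent of $t$.
\item[(ii)] For every $\beta\in C^1(\R)$ with $\beta$ and $\beta'$ bounded, $\pa_t\beta(\omega)+\dv(\beta(\omega)u)=0$ in $\mathcal D'((0,\infty)\times\Omega)$.
\end{itemize}
\end{proposition}

If $\phi$ equals $1$ near a compact part of $\R^2\setminus\Omega$ and $0$ near the rest of it, the quantity in (i) is the weak circulation around that part, as defined in \cite{GL2,ILLS}.

\begin{proof}
We may assume $p<\infty$. Then $\theta_n(t)\rightharpoonup\omega(t)$ in $L^p(\Omega)$. For $\phi\in\cS(\Omega)\subset\cS(D_n)$, \eqref{defK} gives
\[
\int v_n(t)\cdot\na^\perp\phi=-\int(\theta_n(t)-\theta_n^0)\,\phi .
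\]
Since $\theta_n(t)$ vanishes in $B_n\setminus\Omega$, both integrals are over $\Omega$ for large $n$. Letting $n\to\infty$ gives (i).

By \eqref{curlun} and interior elliptic regularity, $u_n$ is bounded in $L^\infty(0,T;W^{1,p}(O))$ for each disk $O\Subset\Omega$ and large $n$. So $u\in L^\infty_\loc(\R_+;W^{1,p}_\loc(\Omega))$. By \eqref{conv} and Rellich's theorem, $u_n\to u$ strongly in $L^2_\loc(\R_+\times\Omega)$. Let $g\in C_c^\infty(\R^2)$, and let $G$ be a weak-$*$ cluster point of $S_n(\cdot)g$ in $L^\infty(\R_+\times\Omega)$. Then
\[
\pa_tG+\dv(Gu)=0\ \text{ in }(0,\infty)\times\Omega,\qquad \|G-\omega\|_{L^\infty(\R_+;L^p(\Omega))}\le\|g-\omega^0\|_p .
\]
The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, which is local, has the following consequence: if $u\in L^1_\loc(\R_+;W^{1,1}_\loc(\Omega))$ is divergence free and $G$ is a bounded solution of this equation, then $\beta(G)$ is also a solution. Letting $g\to\omega^0$ in $L^p$, we obtain (ii).
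\end{proof}

\end{document}
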